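\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, geometry, hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
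\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Nonemptiness of minuscule Newton strata]{An elementary proof of the nonemptiness criterion for minuscule Newton strata for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hong's classification of the nonempty Newton strata in a minuscule Schubert cell of the $\BdR^+$-Grassmannian for $\GL_n$. The only input is the Fargues--Fontaine theory of vector bundles on the curve. In particular, we assume neither the basic case nor the classification of extensions. The main step is a degree count which shows that the existence of a surjection, with a given lower bound on the slopes of its kernel, descends along unramified covers of the curve.
\end{abstract}

\maketitle
\tableofcontents

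\section{Introduction}

\subsection{Motivation and main result}$ $

The $\BdR^+$-Grassmannian parametrizes the modifications of a bundle on the Fargues--Fontaine curve $X$ at a closed point. Sorting its points by the isomorphism class of the modified bundle gives the \emph{Newton stratification}, which Caraiani--Scholze \cite{CS} introduced in their work on the Hodge--Tate period map. A first question about this stratification is which strata occur.

We consider this question for $\GL_n$ and a minuscule cocharacter $\mu = (1, \dots, 1, 0, \dots, 0)$. An element $b$ of the Kottwitz set $B(\GL_n)$ corresponds to a vector bundle $\cE_b$ of rank $n$ on $X$, whose slopes form a descending tuple $\nu(b) = (\nu_1(b), \dots, \nu_n(b))$. The stratum $\Gr_{\GL_n, \mu, b}^{b'}$ consists of the modifications of $\cE_b$ of type $\mu$ which are isomorphic to $\cE_{b'}$.

When $b$ is basic, the nonempty strata were determined by Rapoport \cite{Rap}, Chen--Fargues--Shen \cite{CFS} and Viehmann \cite{Vie}, who treat general reductive groups. For arbitrary $b \in B(\GL_n)$, Hong \cite[Theorem 3.1.12]{Hong} found an inductive answer. Write $\cE_b \simeq \cE_a \oplus \cE_c$, where $\cE_a$ is the part of maximal slope $\lambda$ and has rank $r$. If $\mu$ has degree $\deg \cE_b - \deg \cE_{b'}$, the stratum is nonempty exactly when $\cE_{b'}$ is an extension of a minuscule modification $\cE_{c'}$ of $\cE_c$ by a bundle $\cE_{a'}$ with slopes in $[\lambda - 1, \lambda]$. Hong's theorem expresses this extension condition through a chain of rearranged polygons. It comes with a noninductive version \cite[Theorem 1.1.1]{Hong} for the case where the distinct slopes of $\cE_b$ are more than $1$ apart.

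The proof in \cite{Hong} combines three substantial results:
\begin{itemize}
\item the basic case, which goes back to the nonemptiness of $p$-adic period domains;
\item the classification of extensions of vector bundles on $X$ by Hong \cite{HongExt} and Chen--Tong \cite{CT}, which builds on the dimension counts for diamonds begun in \cite{BFH};
\item a comparison of Newton strata for a group and a Levi subgroup \cite[Proposition 4.6]{CT}, whose proof was recently adapted to nonminuscule cocharacters by Wu \cite[Proposition 1.17]{Wu}.
\end{itemize}

In this paper we prove both of Hong's theorems without assuming any of these results. They appear below as Theorems \ref{main} and \ref{explicit}. We prove directly the cases of the first and third results that we need, and the classification of extensions turns out to be unnecessary. The argument also removes $a'$ and the chain of polygons from the criterion.

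\begin{theorem}\label{intro}
Assume that $\mu$ has degree $\deg \cE_b - \deg \cE_{b'}$, and put $\sigma := \lambda - 1$. The stratum $\Gr_{\GL_n, \mu, b}^{b'}$ is nonempty if and only if $\nu_1(b') \leq \lambda$ and some minuscule modification $\cE_{c'}$ of $\cE_c$ has the following properties:
\begin{enumerate}[label=(\roman*)]
\item Each number $\leq \sigma$ occurs in $\nu(b')$ at least as often as in $\nu(c')$.
\item For every $s \geq \sigma$, we have
\[ \sum_{\nu_i(c') \leq s} (\nu_i(c') - \sigma) \;\leq \sum_{\nu_i(b') \leq s} (\nu_i(b') - \sigma). \]
\end{enumerate}
\end{theorem}

It suffices to test (ii) at $\sigma$ and at the slopes of $\cE_{c'}$ above $\sigma$. For instance, the example in the introduction of \cite{Hong} has
\[ \cE_b = \cO(2/3) \oplus \cO(3/5), \qquad \cE_{b'} = \cO(1/4) \oplus \cO^4, \qquad \cE_{c'} = \cO(1/2)^2 \oplus \cO. \]
Here $\sigma = -1/3$ and (i) is vacuous. The tests at $s = -1/3$, $0$ and $1/2$ read $0 \leq 0$, $1/3 \leq 4/3$ and $11/3 \leq 11/3$.

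\subsection{Outline of the proof}$ $

The criterion asks only that the slopes of the kernel of $\cE_{b'} \to \cE_{c'}$ lie in $[\lambda - 1, \lambda]$, and the upper bound is inherited from $\cE_{b'}$. So we never need to prescribe the isomorphism class of a kernel. It is enough to construct \emph{$\sigma$-surjections}, by which we mean surjections whose kernel has slopes $\geq \sigma$.

A Vandermonde substitution and a degree count show that if one member of a pencil of maps is a $\sigma$-surjection, then all but finitely many are. Consequently we may construct $\sigma$-surjections after an unramified extension of the base field. There our bundles are sums of line bundles, and we can write the maps down using divisors. This gives both the basic case and the surjection $\cE_{b'} \to \cE_{c'}$. To assemble the modifications of $\cE_a$ and $\cE_c$, we split the resulting extension over a single local ring.

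The plan of splitting off the part of maximal slope is Hong's. Clearing denominators on unramified covers is a standard device from \cite{FF}, also used in \cite{CT} and \cite{HongExt}; what we add is a way to bring existence statements back down from the cover. Our lemma on pencils is an analogue of the classical openness of semistability, and the bidiagonal matrix in its proof is borrowed from Kronecker's theory of matrix pencils. The constructions with line bundles are of a kind familiar on $\mathbb{P}^1$; see \cite{Ran} and \cite{LL} for related results there.

\subsection{Notations and conventions}$ $

We fix a finite extension $E$ of $\Q_p$ and a complete algebraically closed extension $C$ of $E$. We use the following notations:
\begin{itemize}
\item $X$ is the schematic Fargues--Fontaine curve of the pair $(E, C^\flat)$, and $\cO$ is its structure sheaf.
\item $\infty \in X$ is the closed point given by $C$, and $C_\infty$ is the skyscraper sheaf at $\infty$ with value $C$.
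\item $E_h$ is the unramified extension of $E$ of degree $h$, and $\pi_h \colon X_h := X \otimes_E E_h \to X$ is the projection.
\end{itemize}
We identify a polygon on $[0, n]$ with the $n$-tuple of its slopes. For two such tuples, $(p_i) \geq (v_i)$ means that $\sum_{i \leq j} p_i \geq \sum_{i \leq j} v_i$ for all $j$, with equality for $j = n$. Any condition on all slopes of a bundle holds for the zero bundle.

\section{Preliminaries}

\subsection{Vector bundles on the Fargues--Fontaine curve}$ $

The following theorem collects the results that we use without proof.

\begin{theorem}[{\cite[Th\'eor\`emes 6.5.2 and 8.2.10, Proposition 5.6.23]{FF}}]\label{FF}
We have the following statements:
\begin{enumerate}[label=(\arabic*)]
\item $X$ is a connected Dedekind scheme over $E$ with infinitely many closed points. Giving each closed point degree $1$ defines an isomorphism $\Pic(X) \cong \Z$.
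\item For each $\lambda \in \Q$ there is a unique stable bundle $\cO(\lambda)$ of slope $\lambda$, and every vector bundle on $X$ is a direct sum of such bundles.
\item $\Hom(\cO(\kappa), \cO(\lambda)) = 0$ for $\kappa > \lambda$, and $\Ext^1(\cO(\kappa), \cO(\lambda)) = 0$ for $\kappa \leq \lambda$.
\item $X_h$ is the Fargues--Fontaine curve of the pair $(E_h, C^\flat)$, and $\pi_h^* \cO(\lambda)$ is a direct sum of copies of $\cO(h\lambda)$.
\end{enumerate}
\end{theorem}

A vector bundle $\cV$ of rank $n$ is thus determined by its Harder--Narasimhan polygon $\HN(\cV) = (v_1, \dots, v_n)$, which lists its slopes in descending order. We write $\cV^{>s}$, $\cV^{\geq s}$, $\cV^{<s}$ and $\cV^{\leq s}$ for the sums of the stable summands with slopes in the indicated range.

By (3), every map $\cW \to \cV$ of vector bundles sends $\cW^{>s}$ into $\cV^{>s}$ and $\cW^{\geq s}$ into $\cV^{\geq s}$. Hence an upper bound on slopes passes from $\cV$ to any subsheaf, and a lower bound passes to $\cV$ from any subsheaf of the same rank.

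The degree of a torsion coherent sheaf is its length. For $\sigma \in \Q$ we put
\[ \deg_\sigma := \deg - \,\sigma \cdot \rk, \]
which is additive in exact sequences of coherent sheaves. By the defining property of the HN polygon, a subsheaf of $\cV$ of rank $k$ has degree at most $v_1 + \dots + v_k$. It follows that
\begin{equation}\label{quotient bound}
\deg_\sigma \cQ \geq \deg_\sigma \cV^{<\sigma} \quad \text{for every coherent quotient } \cQ \text{ of } \cV.
\end{equation}

\subsection{The Newton stratification of minuscule Schubert cells}\label{strata}$ $

\begin{defn}
A vector bundle $\cV'$ is a \emph{minuscule modification} of $\cV$ if there is an injection $\cV' \hookrightarrow \cV$ with cokernel $C_\infty^d$ for some $d$; equivalently, if we can arrange $\cV(-\infty) \subseteq \cV' \subseteq \cV$. In this case $d = \deg \cV - \deg \cV'$.
\end{defn}

We follow the sign conventions of \cite{Hong}. The assignment $b \mapsto \cE_b$ identifies $B(\GL_n)$ with the set of isomorphism classes of vector bundles of rank $n$, and $\nu(b) := \HN(\cE_b)$. Let $\mu = (1, \dots, 1, 0, \dots, 0)$ have degree $d$, meaning that $d$ entries equal $1$. The $C$-points of the Schubert cell $\Gr_{\GL_n, \mu}$ correspond to the subsheaves of $\cE_b$ with quotient $C_\infty^d$, and the Newton stratum $\Gr_{\GL_n, \mu, b}^{b'}$ is by definition the locus where the subsheaf is isomorphic to $\cE_{b'}$. So the stratum is nonempty if and only if $\cE_{b'}$ is a minuscule modification of $\cE_b$ and $d = \deg \cE_b - \deg \cE_{b'}$.

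\begin{remark}
As in \cite{Hong}, we test nonemptiness on $C$-points. The resulting criterion does not depend on $C$, so it also decides whether the stratum is nonempty as a diamond. Any other minuscule dominant cocharacter differs from one of the above form by a central cocharacter, whose only effect is to twist the modified bundle by a line bundle.
\end{remark}

\subsection{Extensions and permutations of polygons}$ $

The following notion enters the statement of Hong's theorem. It has its origin in the work of Schlesinger \cite{Sch} on $\mathbb{P}^1$.

\begin{defn}[{\cite{HongExt}, \cite{Hong}}]
Let $\cD$, $\cV$ and $\cF$ be vector bundles, with $\HN(\cV) = (v_1, \dots, v_n)$. A \emph{$(\cD, \cV, \cF)$-permutation} is a rearrangement $(p_1, \dots, p_n)$ of $\HN(\cD \oplus \cF)$ with $(p_i) \geq (v_i)$, such that $p_i$ is a slope of $\cD$ whenever $p_i < v_i$ and is a slope of $\cF$ whenever $p_i > v_i$.
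\end{defn}

We need two easy facts about it. The first is a special case of \cite[Theorem 3.12]{HongExt} and \cite[Proposition 5.3]{CT}, for which we include a direct proof.

\begin{lemma}\label{permutation exists}
If $0 \to \cD \to \cV \to \cF \to 0$ is an exact sequence of vector bundles with $\cF$ semistable of slope $\kappa$, there is a $(\cD, \cV, \cF)$-permutation.
\end{lemma}

\begin{proof}
For each slope $s$ of $\cV$, consider the block of indices $i$ with $v_i = s$. Assign the last $\rk(\cD \cap \cV^{\geq s}) - \rk(\cD \cap \cV^{>s})$ of them to $\cD$ and the others to $\cF$. Define $(p_i)$ by placing the slopes of $\cD$ in descending order at the indices assigned to $\cD$, and $\kappa$ at the others.

As $\cD^{>s} \subseteq \cD \cap \cV^{>s}$, the slopes of $\cD$ above $s$ are used up before the block of $s$. Hence $p_i \leq v_i$ if $i$ is assigned to $\cD$. If an index $i$ in the block is assigned to $\cF$, the map $\cV^{\geq s} \to \cF$ is nonzero, so $p_i = \kappa \geq s = v_i$.

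It remains to see that the sums $\sum_{i \leq j} (p_i - v_i)$ are nonnegative; the last one is zero by additivity of degree. Suppose that $j = \rk \cV^{\geq s}$ is the end of a block. The bundle $\cV^{\geq s}$ is an extension of a subsheaf of $\cF$ by a subsheaf of $\cD$, whose ranks count the indices $i \leq j$ assigned to $\cF$ and to $\cD$. Thus $\sum_{i \leq j} v_i = \deg \cV^{\geq s} \leq \sum_{i \leq j} p_i$. Inside a block the sums first weakly increase and then weakly decrease, so they are nonnegative there as well.
\end{proof}

\begin{lemma}\label{permutation consequences}
Suppose that a $(\cD, \cV, \cF)$-permutation exists, with $\cF$ semistable of slope $\kappa$.
\begin{enumerate}[label=(\arabic*)]
\item We have $\cV^{>\kappa} \simeq \cD^{>\kappa}$.
\item Every lower bound for the slopes of $\cD \oplus \cF$ is a lower bound for the slopes of $\cV$.
\item If $\cD$ has slopes $\geq \kappa$, then $\cV \simeq \cD \oplus \cF$.
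\end{enumerate}
\end{lemma}

\begin{proof}
By definition we have $p_i \leq \max(v_i, \kappa)$ for all $i$. Put $j := \rk \cV^{>\kappa}$. For $i \leq j$ we get $p_i \leq v_i$, and $(p_i) \geq (v_i)$ forces equality. For $i > j$ we get $p_i \leq \kappa$. This proves (1). The inequality $(p_i) \geq (v_i)$ also gives $v_n \geq p_n$, which proves (2). Finally, (3) follows from (1) and (2) by comparing ranks.
\end{proof}

\begin{remark}
One may read the definition more strictly, by keeping track of which of $\cD$ and $\cF$ each entry $p_i$ comes from. Both lemmas, and hence Theorem \ref{main}, hold under either reading.
\end{remark}

\section{Nonemptiness of minuscule Newton strata for $\GL_n$}

We prove the descent statement in \S\ref{sec descent} and use it in \S\ref{sec constructions} to construct modifications and surjections. The two classifications follow in \S\ref{sec inductive} and \S\ref{sec explicit}.

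\subsection{Descent of surjections along unramified covers}\label{sec descent}$ $

In this subsection $\cA$ is a vector bundle on $X$, $\cB$ is a coherent sheaf on $X$, and $\sigma$ is a rational number.

\begin{defn}
A map $\cA \to \cB$ is a \emph{$\sigma$-surjection} if it is surjective and its kernel has slopes $\geq \sigma$.
\end{defn}

\begin{lemma}\label{pencil}
Let $f, g \colon \cA \to \cB$ be two maps. If $f$ is a $\sigma$-surjection, then so is $f + \epsilon g$ for all but finitely many $\epsilon \in E$.
\end{lemma}

\begin{proof}
At the generic point of $X$, some maximal minor of $f + \epsilon g$ is a nonzero polynomial in $\epsilon$. So the cokernel of $f + \epsilon g$ is torsion for all but finitely many $\epsilon$. Let $\epsilon_1, \dots, \epsilon_N \in E$ be distinct values such that $f_i := f + \epsilon_i g$ has torsion cokernel $\cT_i$ but is not a $\sigma$-surjection. We have to bound $N$. Put $\cK_i := \ker f_i$ and let $q$ be the denominator of $\sigma$. For each $i$, one of $\cK_i^{<\sigma}$ and $\cT_i$ is nonzero, so
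\begin{equation}\label{defect}
\deg_\sigma \cK_i^{<\sigma} - \deg \cT_i \leq -1/q.
\end{equation}

Consider the map
\[ \Psi \colon \cA^N \longrightarrow \cB^{N-1}, \qquad (x_0, \dots, x_{N-1}) \longmapsto \big(f(x_k) + g(x_{k+1})\big)_{0 \leq k \leq N-2}. \]
It respects the filtrations by initial sets of coordinates. On the graded pieces it induces $N - 1$ copies of $f$ and the map $\cA \to 0$. Hence $\Psi$ is surjective, and $\cR := \ker \Psi$ is a successive extension of $N-1$ copies of $\ker f$ and one copy of $\cA$. Applying \eqref{quotient bound} to each piece and using $(\ker f)^{<\sigma} = 0$, we find
\begin{equation}\label{uniform bound}
\deg_\sigma \cQ \geq \deg_\sigma \cA^{<\sigma} \quad \text{for every coherent quotient } \cQ \text{ of } \cR.
\end{equation}

Now make the invertible Vandermonde substitution $x_k = \sum_i \epsilon_i^k y_i$. Since $f(x_k) + g(x_{k+1}) = \sum_i \epsilon_i^k f_i(y_i)$, the map $\Psi$ becomes the composite
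\[ \cA^N \xrightarrow{\ \bigoplus f_i\ } \cB^N \xrightarrow{\ (\epsilon_i^k)\ } \cB^{N-1}. \]
The second arrow is a matrix of rank $N-1$ over $E$, so its kernel is isomorphic to $\cB$. As $\Psi$ is surjective, the kernel-cokernel sequence of the composite reads
\[ 0 \longrightarrow \bigoplus_i \cK_i \longrightarrow \cR \longrightarrow \cB \longrightarrow \bigoplus_i \cT_i \longrightarrow 0. \]
For $\cQ := \cR / \bigoplus_i \cK_i^{\geq \sigma}$, the inequalities \eqref{uniform bound} and \eqref{defect} now give
\[ \deg_\sigma \cA^{<\sigma} \leq \deg_\sigma \cQ = \deg_\sigma \cB + \sum_i \big(\deg_\sigma \cK_i^{<\sigma} - \deg \cT_i\big) \leq \deg_\sigma \cB - N/q. \]
This bounds $N$.
\end{proof}

\begin{prop}\label{descent}
If there is an $h\sigma$-surjection $\pi_h^* \cA \to \pi_h^* \cB$ on $X_h$ for some $h$, there is a $\sigma$-surjection $\cA \to \cB$ on $X$.
\end{prop}

\begin{proof}
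We have $\Hom(\pi_h^* \cA, \pi_h^* \cB) = \Hom(\cA, \cB) \otimes_E E_h$, so the given map is a finite sum $\sum_j t_j \, \pi_h^* g_j$ with $t_j \in E_h$ and $g_j \in \Hom(\cA, \cB)$. By Lemma \ref{pencil} on $X_h$, it remains an $h\sigma$-surjection when we replace $t_1$ by any element of $E_h$ outside a finite set. As $E$ is infinite, we can arrange $t_1 \in E$, then $t_2 \in E$, and so on. We obtain a map $f \colon \cA \to \cB$ such that $\pi_h^* f$ is an $h\sigma$-surjection. Since $\pi_h$ is faithfully flat and $\pi_h^*$ multiplies slopes by $h$, the map $f$ is a $\sigma$-surjection.
\end{proof}

\subsection{Construction of modifications and surjections}\label{sec constructions}$ $

We begin with the basic case, which is due to \cite{Rap}, \cite{CFS} and \cite{Vie}.

\begin{prop}\label{basic}
Let $\cD$ and $\cD'$ be vector bundles of rank $r$, with $\cD$ semistable of slope $\lambda$. Then $\cD'$ is a minuscule modification of $\cD$ if and only if its slopes lie in $[\lambda - 1, \lambda]$.
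\end{prop}

\begin{proof}
The inclusions $\cD(-\infty) \subseteq \cD' \subseteq \cD$ show that the condition is necessary. For the converse, put $\sigma := \lambda - 1$ and $k := \deg_\sigma \cD'$, which is a nonnegative integer as $r\sigma \in \Z$. It suffices to find a $\sigma$-surjection $\cD' \to C_\infty^k$. Indeed, its kernel $\cK$ has slopes $\geq \sigma$ and satisfies $\deg_\sigma \cK = 0$. So $\cK$ is semistable of slope $\sigma$, and we have $\cK \subseteq \cD' \subseteq \cK(\infty) \simeq \cD$.

Choose $h$ which clears the denominators of $\sigma$ and of the slopes of $\cD'$. Then
\[ \pi_h^* \cD' \otimes \cO(-h\sigma) \simeq \bigoplus_{i=1}^r \cO(k_i) \quad \text{ with } \quad 0 \leq k_i \leq h \ \text{ and } \ \sum_i k_i = hk. \]
The fiber $\pi_h^{-1}(\infty) = \Spec(C \otimes_E E_h)$ consists of $h$ reduced points. List them $k$ times in the same order, and cut the list into consecutive blocks $Z_1, \dots, Z_r$ of lengths $k_1, \dots, k_r$. No block repeats a point, because $k_i \leq h$. The exact sequences $0 \to \cO \to \cO(Z_i) \to \cO_{Z_i} \to 0$ therefore add up to a $0$-surjection
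\[ \bigoplus_i \cO(k_i) \longrightarrow \bigoplus_i \cO_{Z_i} \simeq \pi_h^* C_\infty^k. \]
We twist by $\cO(h\sigma)$, which does not change the isomorphism class of the target, and apply Proposition \ref{descent}.
\end{proof}

\begin{defn}
For vector bundles $\cA$ and $\cB$, we say that $\cA$ \emph{$\sigma$-dominates} $\cB$ if $\cB^{\leq \sigma}$ is isomorphic to a direct summand of $\cA$ and
\begin{equation}\label{domination}
\deg_\sigma \cB^{\leq s} \leq \deg_\sigma \cA^{\leq s} \quad \text{ for every } s \geq \sigma.
\end{equation}
\end{defn}

\begin{prop}\label{surjection}
If $\cA$ $\sigma$-dominates $\cB$, there is a $\sigma$-surjection $\cA \to \cB$.
\end{prop}

\begin{proof}
We use induction on $\rk \cB^{>\sigma}$, for all the curves $X_h$ at once. If this rank is zero, we have $\cA \simeq \cB \oplus \cK$ for some $\cK$. Then \eqref{domination} at $s = \sigma$ gives $\deg_\sigma \cK^{\leq \sigma} \geq 0$, so $\cK$ has slopes $\geq \sigma$ as required.

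Assume now that $\cB^{>\sigma} \neq 0$. The hypothesis is preserved by pullback along $\pi_h$ and by twists, with the corresponding change of $\sigma$. By Proposition \ref{descent} we may thus assume that $\sigma = 0$ and $\cB = \cB_1 \oplus \cO(e)$, where the integer $e > 0$ is the largest slope of $\cB$. The bundle $\cA$ also $0$-dominates $\cB_1$, so by induction there is a $0$-surjection $f \colon \cA \to \cB_1$. After one more pullback we may assume that $\cK := \ker f$ has integer slopes.

As $f$ vanishes on $\cA^{>e}$, we have $\cK = \cA^{>e} \oplus \cK_0$, where $\cK_0$ is the kernel of the surjection $\cA^{\leq e} \to \cB_1$. Using \eqref{domination} at $s = e$, we get
\[ \cK_0 \simeq \bigoplus_{i=1}^l \cO(k_i) \quad \text{ with } \quad 0 \leq k_i \leq e \ \text{ and } \ \sum_i k_i = \deg \cA^{\leq e} - \deg \cB_1 \geq e. \]
Hence we can cover a set $Z$ of $e$ closed points by subsets $Z_1, \dots, Z_l$ of sizes $k_1, \dots, k_l$. The sum of the inclusions $\cO(Z_i) \subseteq \cO(Z)$ is then a surjection $\cK_0 \to \cO(e)$. Its kernel has rank $l - 1$ and contains the kernel $\cO^{l-1}$ of the sum map $\cO^l \to \cO$, so it has slopes $\geq 0$. Extending by zero on $\cA^{>e}$, we obtain a $0$-surjection $u \colon \cK \to \cO(e)$.

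Since $\Ext^1(\cB_1, \cO(e)) = 0$, the map $u$ extends to a map $\tilde{u} \colon \cA \to \cO(e)$. Then $(f, \tilde{u}) \colon \cA \to \cB$ is surjective with kernel $\ker u$, so it is a $0$-surjection.
\end{proof}

The last construction is the form of \cite[Proposition 4.6]{CT} used in \cite[Proposition 3.1.9]{Hong}. For vector bundles it takes place in a single stalk.

\begin{lemma}\label{gluing}
Let $\cD$ and $\cF$ be vector bundles with $\Ext^1(\cF, \cD) = 0$. A vector bundle $\cE'$ is a minuscule modification of $\cD \oplus \cF$ if and only if there is an exact sequence
\[ 0 \longrightarrow \cD' \longrightarrow \cE' \longrightarrow \cF' \longrightarrow 0 \]
in which $\cD'$ and $\cF'$ are minuscule modifications of $\cD$ and $\cF$.
\end{lemma}

\begin{proof}
Given a minuscule modification $\cE' \subseteq \cD \oplus \cF$, we take $\cD' := \cE' \cap \cD$ and let $\cF'$ be the image of $\cE'$ in $\cF$. They contain $\cD(-\infty)$ and $\cF(-\infty)$ respectively.

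Conversely, a sequence as above splits over the discrete valuation ring $\cO_{X, \infty}$. Choose a splitting $\cE'_\infty = \cD'_\infty \oplus \cF'_\infty$ of the stalk. Let $\cE \supseteq \cE'$ be the vector bundle which agrees with $\cE'$ away from $\infty$ and whose stalk at $\infty$ is the larger lattice $\cD_\infty \oplus \cF_\infty$. Then $\cE/\cE' \simeq \cD/\cD' \oplus \cF/\cF'$, so $\cE'$ is a minuscule modification of $\cE$. By construction $\cE$ is an extension of $\cF$ by $\cD$, and thus is isomorphic to $\cD \oplus \cF$.
\end{proof}

\subsection{The inductive classification}\label{sec inductive}$ $

\begin{theorem}\label{main}
Let $\mu = (1, \dots, 1, 0, \dots, 0)$ be a cocharacter of $\GL_n$ of degree $d$, and let $b, b' \in B(\GL_n)$. Write $\cE_b \simeq \cE_a \oplus \cE_c$, where $\cE_a$ is semistable of rank $r > 0$ and slope $\lambda$, and $\cE_c$ has slopes $< \lambda$. For $a' \in B(\GL_r)$ and $c' \in B(\GL_{n-r})$, consider the following properties:
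\begin{enumerate}[label=(\roman*)]
\item The slopes of $\cE_{a'}$ lie in $[\lambda - 1, \lambda]$.
\item If $\cE_{c'} \simeq \cF_1 \oplus \dots \oplus \cF_m$ with the $\cF_i$ semistable of slopes $\kappa_1 > \dots > \kappa_m$, there are vector bundles $\cE_{a'} = \cV_0, \cV_1, \dots, \cV_m = \cE_{b'}$ such that a $(\cV_{i-1}, \cV_i, \cF_i)$-permutation exists for each $i = 1, \dots, m$.
\item The stratum $\Gr_{\GL_{n-r}, \overline{\mu}, c}^{c'}$ is nonempty for a cocharacter $\overline{\mu} = (1, \dots, 1, 0, \dots, 0)$ of degree $\deg \cE_c - \deg \cE_{c'}$.
\end{enumerate}
If $d \neq \deg \cE_b - \deg \cE_{b'}$, the stratum $\Gr_{\GL_n, \mu, b}^{b'}$ is empty. If $d = \deg \cE_b - \deg \cE_{b'}$, the following are equivalent:
\begin{enumerate}[label=(\Alph*)]
\item The stratum $\Gr_{\GL_n, \mu, b}^{b'}$ is nonempty.
\item There are $a'$ and $c'$ which satisfy (i) and (iii) and fit into an exact sequence $0 \to \cE_{a'} \to \cE_{b'} \to \cE_{c'} \to 0$.
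\item There are $a'$ and $c'$ which satisfy (i), (ii) and (iii).
\item The bundle $\cE_{b'}$ has slopes $\leq \lambda$ and $(\lambda - 1)$-dominates $\cE_{c'}$ for some $c'$ which satisfies (iii).
\end{enumerate}
For $r = n$, it is understood that $\cE_c = \cE_{c'} = 0$ and that (iii) holds.
\end{theorem}

\begin{proof}
The first assertion was noted in \S\ref{strata}. Assume that $d = \deg \cE_b - \deg \cE_{b'}$, and put $\sigma := \lambda - 1$. By \S\ref{strata}, the condition (A) says that $\cE_{b'}$ is a minuscule modification of $\cE_b$, and (iii) says that $\cE_{c'}$ is a minuscule modification of $\cE_c$.
\smallskip

(A) $\Leftrightarrow$ (B). As $\Ext^1(\cE_c, \cE_a) = 0$, this is Lemma \ref{gluing} combined with Proposition \ref{basic}.
\smallskip

(B) $\Rightarrow$ (C). Take $\cV_i$ to be the preimage of $\cF_1 \oplus \dots \oplus \cF_i$ in $\cE_{b'}$ and apply Lemma \ref{permutation exists}.
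\smallskip

(C) $\Rightarrow$ (D). We apply the statements (1), (2) and (3) of Lemma \ref{permutation consequences} along the chain in (ii). Since $\cE_{c'}$ embeds in $\cE_c$, all $\kappa_i$ are less than $\lambda$. So (1) gives $\cE_{b'}^{>\lambda} \simeq \cE_{a'}^{>\lambda} = 0$.

Fix $s \geq \sigma$, and let $j$ be the number of indices $i$ with $\kappa_i > s$. The bundle $\cV_j$ has slopes $\geq \sigma$ by (i) and (2), and we have $\cE_{b'}^{>s} \simeq \cV_j^{>s}$ by (1). Moreover, $\cE_{b'}$ has the same rank and degree as $\cV_j \oplus \cF_{j+1} \oplus \dots \oplus \cF_m = \cV_j \oplus \cE_{c'}^{\leq s}$. Therefore
\[ \deg_\sigma \cE_{b'}^{\leq s} - \deg_\sigma \cE_{c'}^{\leq s} = \deg_\sigma \cV_j^{\leq s} \geq 0. \]
For $s = \sigma$, the slopes $\kappa_{j+1} > \dots > \kappa_m$ are at most $\sigma$, while $\cV_j$ has slopes $\geq \sigma$. Repeated use of (3) then gives $\cE_{b'} \simeq \cV_j \oplus \cE_{c'}^{\leq \sigma}$. Hence $\cE_{b'}$ $\sigma$-dominates $\cE_{c'}$.
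\smallskip

(D) $\Rightarrow$ (B). Proposition \ref{surjection} provides a $\sigma$-surjection $\cE_{b'} \to \cE_{c'}$. Its kernel has rank $r$ and slopes in $[\lambda - 1, \lambda]$, so we can take it for $\cE_{a'}$.
\end{proof}

\begin{remark}
The first assertion and the equivalence (A) $\Leftrightarrow$ (C) make up \cite[Theorem 3.1.12]{Hong}. We have corrected three misprints in its arXiv version, which has $\cE_b$ for $\cE_{b'}$ and $r$ for $m$ in (ii), and $\GL_n$ for $\GL_{n-r}$ in (iii). In view of Proposition \ref{basic}, the equivalence (A) $\Leftrightarrow$ (B) is the form given in the introduction of \cite{Hong}. The equivalence (A) $\Leftrightarrow$ (D) is Theorem \ref{intro}.

In passing from (C) to (B) we keep $c'$ but allow $a'$ to change. This freedom is what lets us avoid the classification of extensions.
\end{remark}

\subsection{The explicit classification}\label{sec explicit}$ $

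\begin{theorem}[{\cite[Theorem 1.1.1]{Hong}}]\label{explicit}
Let $\mu = (1, \dots, 1, 0, \dots, 0)$ be a cocharacter of $\GL_n$ of degree $d$, and let $\mu^* = (0, \dots, 0, -1, \dots, -1)$ be the dominant conjugate of its inverse. Let $b, b' \in B(\GL_n)$, and assume that any two distinct slopes in $\nu(b)$ are more than $1$ apart. Then $\Gr_{\GL_n, \mu, b}^{b'}$ is nonempty if and only if the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\nu(b) + \mu^* \geq \nu(b')$.
\item $\nu_i(b') \leq \nu_i(b) \leq \nu_i(b') + 1$ for $i = 1, \dots, n$.
\item The $x$-coordinate of every breakpoint of $\nu(b)$ is that of a breakpoint of $\nu(b')$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\cE_b \simeq \cD_1 \oplus \dots \oplus \cD_l$ with the $\cD_k$ semistable of slopes $\lambda_1 > \dots > \lambda_l$.

Suppose that the stratum is nonempty. Intersecting the HN filtration of $\cE_b$ with the subsheaf $\cE_{b'}$, we get a filtration of $\cE_{b'}$ whose graded pieces $\cD_k'$ are minuscule modifications of the $\cD_k$. The slopes of $\cD_k'$ lie in $[\lambda_k - 1, \lambda_k]$, and these intervals are disjoint by assumption. So the filtration splits by Theorem \ref{FF}(3), and $\nu(b')$ is the concatenation of the polygons $\HN(\cD_k')$, with a breakpoint at each junction. This gives (ii) and (iii). The numbers $\delta_i := \nu_i(b) - \nu_i(b')$ lie in $[0, 1]$ and have sum $d$. Hence $\sum_{i \leq j} \delta_i \geq \max(0, d - (n - j))$ for all $j$, with equality for $j = n$, and this is (i).

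Conversely, suppose that the three conditions hold. By (iii) we can write $\cE_{b'} \simeq \cD_1' \oplus \dots \oplus \cD_l'$, where $\rk \cD_k' = \rk \cD_k$ and $\nu(b')$ is the concatenation of the $\HN(\cD_k')$. By (ii) and Proposition \ref{basic}, each $\cD_k'$ is a minuscule modification of $\cD_k$. Thus $\cE_{b'}$ is a minuscule modification of $\cE_b$, and the equality of endpoints in (i) gives $d = \deg \cE_b - \deg \cE_{b'}$.
\end{proof}

\end{document}
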